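\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\ltensor}{\otimes^{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\fn}{\mathfrak{n}}
\numberwithin{equation}{section}

\title[Flat Frobenius]{Flat Frobenius and the cotangent complex of
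  non-noetherian rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
  Let $p$ be a prime and let $1\leq n\leq \infty$. We construct a normal
  domain of characteristic $p$ whose Frobenius is flat, but whose module of
  K\"ahler differentials has flat dimension $n$. Flatness of Frobenius and
  flatness of differentials are therefore independent conditions, which
  answers a question of Carvajal-Rojas. We also show that ind-smoothness does
  not descend along faithfully flat maps, and that a ring with a flat
  perfectoid cover need not be quasisyntomic. The rings are obtained by gluing
  a cube of smooth algebras along idempotent ideals. We prove that this
  operation commutes with derived base change and with cotangent complexes.
\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a noetherian $\Fp$-algebra. There are two classical ways to
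recognize the regularity of $A$ through flatness. Kunz \cite{Kunz} proved that
$A$ is regular if and only if the Frobenius pushforward $F_*A$ is a flat
$A$-module. Andr\'e \cite[Corollaire 7.27 and Suppl\'ement, Th\'eor\`eme
30]{Andre} proved that $A$ is regular if and only if its cotangent complex
$L_A$ over $\Fp$ is a flat module in degree $0$. In particular, if $F_*A$ is
flat, then so is the module of K\"ahler differentials $\Omega_A$.

Both conditions make sense for non-noetherian rings. Both hold for perfect
rings and for valuation rings (\cite{DS} and \cite[\S6.5]{GR}), and Lyu
\cite[\S\S1.4--1.5]{Lyu} proved that they are equivalent for local algebras
essentially of finite presentation over a valuation ring of characteristic
$p$. Carvajal-Rojas asked how the flatness of $F_*A$ is related to the
flatness of $\Omega_A$ for an arbitrary $\Fp$-algebra $A$
\cite[Question 1.5.1]{Lyu}. The ring $\Fp[t]/(t^p)$ shows that the second does
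not imply the first. We prove that the remaining implication also fails, and
by an arbitrarily large amount.
\begin{theorem}\label{thm:main}
  Let $1\leq n\leq\infty$. There is a normal domain $A$, of transcendence
  degree $2n+1$ over $\Fp$, such that
  \begin{enumerate}[label = \normalfont(\roman*)]
  \item\label{thm:main:frob} the Frobenius of $A$ is faithfully flat and
    split;
  \item\label{thm:main:cartier} $L_A\simeq\Omega_A$, and the inverse Cartier
    operator $\Omega^j_A\to\HH^j(\Omega^\bullet_A)$ is bijective for all $j$;
  \item\label{thm:main:dim} the flat dimension of the $A$-module $\Omega_A$ is
    exactly $n$.
  \end{enumerate}
\end{theorem}
These rings are explicit monoid algebras. For $n=1$, the failure of the
implication can be checked by hand (\S\ref{S:first}).

Recall that an $\Fp$-algebra is \emph{Cartier smooth} if it satisfies
\ref{thm:main:cartier} and its module of differentials is flat \cite{KM}. This
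is a non-noetherian substitute for regularity, just as the
\emph{quasisyntomic} rings of \cite[\S4]{BMS2} are a substitute for local
complete intersections. Among noetherian rings, regularity descends along
faithfully flat maps, and so does the property of being a local complete
intersection \cite{Avr75}. Their substitutes behave differently.
\begin{corollary}\label{cor:descent}
  There is a faithfully flat map of $\Fp$-algebras $A\to B$ such that $B$ is
  perfect, hence Cartier smooth and quasisyntomic, while $A$ is neither
  Cartier smooth nor quasisyntomic.
\end{corollary}
One might hope to do better if $B$ is also ind-smooth. This case is of
interest because perfect valuation rings are ind-smooth (\cite{Temkin} and
\cite[\S4]{AD}). Descent of ind-smoothness would thus formally give a weak
form of local uniformization for all valuation rings of characteristic
$p$. Such descent fails too.
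\begin{theorem}\label{thm:ind-smooth}
  There is a normal domain $A$ of characteristic $p$ such that
  $A\to A_\perf$ is faithfully flat and $A_\perf$ is ind-smooth, but
  $\Omega_A$ is not flat. In particular, $A$ is not a filtered colimit of
  regular noetherian rings.
\end{theorem}
In mixed characteristic, Bhatt--Iyengar--Ma \cite{BIM} extended Kunz's theorem
by replacing the perfection with a perfectoid algebra. Our examples lift to
this setting.
\begin{theorem}\label{thm:mixed}
  Let $2\leq n\leq\infty$. There is a $p$-torsion-free and $p$-complete ring
  $B$, with a $p$-completely faithfully flat map to a perfectoid ring, such
  that $L_{B/\Z_p}\ltensor_B B/p$ is a $B/p$-module of flat dimension $n$. In
  particular, $B$ is not quasisyntomic.
\end{theorem}

\subsection{Methods}
Over a noetherian ring, flatness can be tested against residue fields. Our
modules of differentials pass this test (Remark \ref{rem:fibres}). Their
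failure to be flat appears only after derived base change to a perfect ring.

To make such base changes computable, we glue a commutative cube of algebras
$S$ into a single algebra $G(S)$ over a perfect polynomial ring. The gluing is
along flat idempotent ideals. As a result, derived tensor products, Frobenius
pushforwards, and cotangent complexes can all be calculated one vertex at a
time (Proposition \ref{prop:base-change}, Lemma \ref{lem:frobenius}, and
Theorem \ref{thm:cotangent}). Flatness, on the other hand, depends on the maps
in the cube. For a cube of dimension one we obtain the following criterion,
which explains the discrepancy between the two flatness conditions.
\begin{theorem}\label{thm:edge}
  Let $S_0\to S_1$ be a map of smooth $\Fp$-algebras. Let
  \[
    A=S_0\oplus\bigoplus_{a\in\Z[1/p],\,a>0}x^aS_1 .
  \]
  \begin{enumerate}[label = \normalfont(\roman*)]
  \item\label{thm:edge:omega} $\Omega_A$ is flat if and only if $S_0\to S_1$
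    is smooth.
  \item\label{thm:edge:frob} $F_*A$ is flat if and only if the relative
    Frobenius $S_1\otimes_{S_0}F_*S_0\to F_*S_1$ is a split injection of
    $S_1$-modules.
  \end{enumerate}
\end{theorem}
The degeneration of a hyperbola to a node satisfies the second condition, but
not the first.

\subsection{Related results}
The closest earlier results are the positive ones of Gabber--Ramero and Lyu
recalled above. Alvite--Barral--Majadas \cite{ABM} prove non-noetherian
descent theorems for a notion of regularity that is measured by cotangent
homology with coefficients in the residue field. Our examples cannot be
detected with such coefficients. By a theorem of Avramov \cite{Avr99},
conjectured by Quillen, the cotangent complex of a noetherian $\Fp$-algebra has
flat dimension at most $1$ or else infinite. Theorem \ref{thm:main} realizes
all the intermediate values.

The ring in Theorem \ref{thm:edge} is a version of the $A+XB[X]$ construction
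\cite{AAZ} with $p$-divisible exponents. The condition in
\ref{thm:edge:frob} is closely related to Hashimoto's $F$-pure homomorphisms
\cite{Hashimoto}. Our use of idempotent ideals comes from almost ring theory
\cite{GR}. The device of writing $(x^{1/p^\infty})$ as a colimit of free
modules in order to compute derived tensor products is from \cite{AH} and
\cite[Lemma 3.16]{BS}.

We do not know whether flatness of $F_*A$ implies flatness of $\Omega_A$ when
$A$ is coherent (cf.~Example \ref{ex:not-coherent}). We also do not study the
opposite implication under additional hypotheses, such as reducedness.

\subsection{Organization of the article}
The simplest example is worked out in \S\ref{S:first}. Cubes and their gluing
are the subject of \S\ref{S:gluing}, and their cotangent complexes are
computed in \S\ref{S:differentiating}. The results stated above are proved in
\S\ref{S:proofs}.

\subsection{Conventions}
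Rings are commutative, $p$ is a fixed prime, and $k=\Fp$. For a $k$-algebra
$A$ we abbreviate $\Omega_A=\Omega_{A/k}$ and $L_A=L_{A/k}$. The $A$-module
$F_*A$ is $A$ with $f\in A$ acting as multiplication by $f^p$, and $A_\perf$
is the colimit of the iterates of Frobenius. A $k$-algebra is
\emph{ind-smooth} if it is a filtered colimit of smooth $k$-algebras. Such
algebras are closed under filtered colimits
\cite[\href{https://stacks.math.columbia.edu/tag/07C3}{Tag 07C3}]{stacks}. For
cotangent complexes of simplicial rings we refer to \cite[\S25.3]{SAG}. For
$p$-complete flatness we refer to \cite[\S4]{BMS2}. If $B$ is quasisyntomic,
then by definition $L_{B/\Z_p}\ltensor_B B/p$ has flat dimension at most $1$.

\section{The node}\label{S:first}
In this section, let $P=k[x^{1/p^\infty}]$ and $w=uv\in k[u,v]$. Consider the
subring
\[
  A=k[w]\oplus\fn\subseteq P[u,v],\qquad\text{where }
  \fn=\bigoplus_{a\in\Z[1/p],\,a>0}x^ak[u,v].
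\]
The ideal $\fn$ is the increasing union of the principal ideals $x^aA$, where
$a>0$. Since $A$ is a domain, $\fn$ is a flat $A$-module.
\begin{example}\label{ex:node-frob}
  The module $F_*A$ is flat. Every monomial of $P[u,v]$ is uniquely of the
  form $u^iv^jm^p$, where $0\leq i,j<p$ and $m$ is a monomial of $P[u,v]$. If
  $i=j$, then $u^iv^jm^p\in A$ if and only if $m\in A$. If $i\neq j$, then
  $u^iv^jm^p\in A$ if and only if $m\in\fn$. Therefore
  \[
    F_*A\simeq A^{\oplus p}\oplus\fn^{\oplus(p^2-p)}.
  \]
\end{example}
\begin{example}\label{ex:node-omega}
  The module $\Omega_A$ is not flat. Let $A\to P$ be given by $u=v=0$. It is
  enough to find a non-zero torsion element in the $P$-module
  $\Omega_A\otimes_AP$. Since $x$ is a $p$th power in $A$, we have
  \[
    x^2\,dw=d(xu\cdot xv)=xu\,d(xv)+xv\,d(xu)
  \]
  in $\Omega_A$. Hence, $x^2$ kills $dw\otimes 1$. Taking the coefficient of
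  $w$ in $A/\fn=k[w]$ is a derivation $A\to k$, where $A$ acts on $k$ through
  $A\to P\to k$. It induces a map $\Omega_A\otimes_AP\to k$ that sends
  $dw\otimes1$ to $1$. Thus, $dw\otimes 1\neq0$.
\end{example}
\begin{example}\label{ex:not-coherent}
  The ring $A$ is not coherent. Indeed, the ideal
  $(xuA:_Ax)=uA\cap A=u\fn$ is isomorphic to $\fn$, which is not finitely
  generated.
\end{example}

\section{Gluing}\label{S:gluing}
Fix a set $N$. A \emph{cube} in a category is a covariant functor
$T\mapsto D_T$ from the poset of finite subsets $T\subseteq N$. The $D_T$ are
its \emph{vertices}. We identify an object with the corresponding constant
cube.

Let $S$ be a cube of $k$-algebras. An \emph{$S$-module} is a cube $D$ of
$k$-vector spaces, together with $S_T$-module structures on the $D_T$ that are
compatible with the transition maps. Kernels, colimits, and tensor products of
$S$-modules are formed vertex by vertex. In the same way, we define the
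$S$-modules $\Omega_S$ and $F_*S$ and the cube of algebras $S_\perf$.

Let $\Lambda$ be the monoid of finitely supported functions
$a\colon N\to\Z[1/p]_{\geq0}$. We write $|a|$ for the support of a function
$a$ on $N$, so that $|a+b|=|a|\cup|b|$ for $a$, $b\in\Lambda$.
\begin{definition}
  The \emph{gluing} of a cube $D$ of $k$-vector spaces is the $\Lambda$-graded
  vector space
  \[
    G(D)=\bigoplus_{a\in\Lambda}x^aD_{|a|}.
  \]
\end{definition}
The functor $G$ is exact and preserves colimits. If $D$ is an $S$-module, we
set $(x^as)(x^bd)=x^{a+b}sd$, where $sd$ is computed at the vertex $|a+b|$.
This makes $G(S)$ a ring and $G(D)$ a $G(S)$-module. In particular, $G(S)$ is
an algebra over the perfect ring
\[
  P=G(k)=k[x_i^{1/p^\infty}:i\in N].
\]
\begin{example}\label{ex:edge}
  Let $N$ have one element. A cube of algebras is then a map $S_0\to S_1$,
  where $S_0=S_\emptyset$ and $S_1=S_N$, and its gluing is the ring in Theorem
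  \ref{thm:edge}. The ring of \S\ref{S:first} is the gluing of
  $k[uv]\subseteq k[u,v]$.
\end{example}
\begin{example}\label{ex:free}
  Let $T\subseteq N$ be finite and let $D$ be an $S$-module. Let
  $D\langle T\rangle\subseteq D$ be the submodule whose vertex at $T'$ is
  $D_{T'}$ if $T\subseteq T'$, and $0$ otherwise. Then
  \[
    \Hom_S(S\langle T\rangle,D)=D_T\qquad\text{and}\qquad
    S\langle T\rangle\otimes_SD=D\langle T\rangle.
  \]
  We call an $S$-module \emph{free} if it is a direct sum of modules of the
  form $S\langle T\rangle$, and \emph{projective} if it is a direct summand of
  a free one. Every $S$-module is a quotient of a free one. The vertices of a
  free $S$-module are free, but a module with free vertices need not be
  projective.
\end{example}
For a finite subset $T\subseteq N$, let $1_T\in\Lambda$ be its indicator
function and let $x_T=x^{1_T}$. The ideal
\[
  I_T=G(k\langle T\rangle)=\bigcup_{\epsilon\in\Z[1/p],\,\epsilon>0}
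  x_T^\epsilon P
\]
is an increasing union of free $P$-modules, so it is flat.
\begin{lemma}\label{lem:idempotent}
  Let $D$ be a cube of $k$-vector spaces. Multiplication induces an
  isomorphism $I_T\otimes_PG(D)\simeq G(D\langle T\rangle)$.
\end{lemma}
\begin{proof}
  The left side is the colimit, as $\epsilon\to0$, of the $\Lambda$-graded
  modules $x_T^\epsilon P\otimes_PG(D)$. The degree $a$ part of this module is
  $D_{|a-\epsilon1_T|}$ if $a-\epsilon1_T\in\Lambda$, and $0$ otherwise. If
  $T\not\subseteq|a|$, then it vanishes for every $\epsilon$. If
  $T\subseteq|a|$ and $\epsilon<a_i$ for all $i\in T$, then it is $D_{|a|}$,
  and it maps by the identity to the degree $a$ part of
  $G(D\langle T\rangle)$.
\end{proof}
We can now show that gluing commutes with derived base change.
\begin{proposition}\label{prop:base-change}
  Let $S$ be a cube of $k$-algebras and set $A=G(S)$. Let $D$ and $E$ be
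  $S$-modules.
  \begin{enumerate}[label = \normalfont(\roman*)]
  \item\label{prop:base-change:flat} If $D$ is projective, then $G(D)$ is a
    flat $A$-module.
  \item\label{prop:base-change:tensor} The map
    $\mu\colon G(D)\otimes_AG(E)\to G(D\otimes_SE)$ that sends
    $x^ad\otimes x^be$ to $x^{a+b}(d\otimes e)$ is an isomorphism.
  \item\label{prop:base-change:derived} If every $D_T$ is a flat $S_T$-module,
    then $G(D)\ltensor_AG(E)\simeq G(D\otimes_SE)$.
  \item\label{prop:base-change:bound} If $N$ has $n<\infty$ elements and every
    $D_T$ is a projective $S_T$-module, then $G(D)$ has flat dimension at most
    $n$ over $A$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Lemma \ref{lem:idempotent} gives
  $G(S\langle T\rangle)\simeq I_T\otimes_PA$, which is flat over $A$. This
  proves \ref{prop:base-change:flat}.

  For \ref{prop:base-change:tensor}: if $D=S\langle T\rangle$, then the same
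  identification turns $\mu$ into the isomorphism
  $I_T\otimes_PG(E)\simeq G(E\langle T\rangle)$. Both sides of $\mu$ preserve
  colimits in $D$, and every $D$ is the cokernel of a map of free modules.

  For \ref{prop:base-change:derived}: let $D_\bullet\to D$ be a free
  resolution. By \ref{prop:base-change:flat} and the exactness of $G$, the
  complex $G(D_\bullet)$ is a flat resolution of $G(D)$. By
  \ref{prop:base-change:tensor}, the derived tensor product is computed by
  $G(D_\bullet\otimes_SE)$. At each vertex, $D_\bullet$ is a free resolution
  of a flat module. Hence, $D_\bullet\otimes_SE$ is a resolution of
  $D\otimes_SE$, and we conclude by applying $G$.

  For \ref{prop:base-change:bound}: let $m\geq0$ and suppose that $D_T=0$
  whenever $\#T<m$. The $S$-module
  \[
    D'=\bigoplus_{T\subseteq N}S\langle T\rangle\otimes_{S_T}D_T
  \]
  is projective. The natural map $D'\to D$ is surjective, and it is bijective
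  at the vertices with $\#T\leq m$. Its kernel thus has projective vertices
  and vanishes whenever $\#T<m+1$. Starting from $m=0$ and repeating, we
  obtain a projective resolution of $D$ of length at most $n$. Now apply $G$
  and \ref{prop:base-change:flat}.
\end{proof}
\begin{corollary}\label{cor:sym}
  Let $S$ be a cube of $k$-algebras and set $A=G(S)$. If $D$ is an $S$-module,
  then there are isomorphisms of graded algebras
  \[
    \Sym_AG(D)\simeq G(\Sym_SD)\qquad\text{and}\qquad
    \textstyle\bigwedge_AG(D)\simeq G(\bigwedge_SD).
  \]
\end{corollary}
\begin{proof}
  The isomorphism $G(D)^{\otimes j}\simeq G(D^{\otimes j})$ of Proposition
  \ref{prop:base-change}\ref{prop:base-change:tensor} is equivariant for the
  symmetric group. Taking coinvariants gives the first claim.

  Every element of degree one in $G(\bigwedge_SD)$ has square zero, so we also
  get a surjection $\bigwedge^j_AG(D)\to G(\bigwedge^j_SD)$. The kernel of
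  $G(D^{\otimes j})\to G(\bigwedge^j_SD)$ is spanned by the elements
  $x^a(d_1\otimes\cdots\otimes d_j)$ in which two of the $d_i\in D_{|a|}$
  coincide. If $T=|a|$ and $\epsilon$ is small, then such an element equals
  \[
    x^{a-j\epsilon1_T}\cdot
    (x_T^\epsilon d_1\otimes\cdots\otimes x_T^\epsilon d_j),
  \]
  which vanishes in $\bigwedge^j_AG(D)$. The surjection is therefore
  injective.
\end{proof}
\begin{example}\label{ex:polynomial}
  Let $E$ be a free module over the constant cube $k$. We call $S=\Sym_kE$ a
  \emph{free} cube of algebras. Its vertices are polynomial rings. By
  Corollary \ref{cor:sym} and Proposition
  \ref{prop:base-change}\ref{prop:base-change:flat}, $G(S)=\Sym_PG(E)$ is the
  symmetric algebra of a flat $P$-module. By Lazard's theorem \cite{Lazard},
  it is a filtered colimit of polynomial $P$-algebras. Since $P$ is a filtered
  union of polynomial $k$-algebras, $G(S)$ is ind-smooth.
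\end{example}
\begin{lemma}\label{lem:frobenius}
  Let $S$ be a cube of $k$-algebras and set $A=G(S)$. There is an isomorphism
  of $A$-modules $F_*A\simeq G(F_*S)$ and an isomorphism of rings
  $A_\perf\simeq G(S_\perf)$.
\end{lemma}
\begin{proof}
  Multiplication by $p$ is an automorphism of $\Lambda$ that preserves
  supports. Hence, $\sigma(x^as)=x^{pa}s$ defines a ring automorphism of
  $A$. Viewed as a map $G(F_*S)\to F_*A$, it is $A$-linear, because
  \[
    \sigma(x^{a+b}t^ps)=(x^bt)^p\,\sigma(x^as).
  \]
  This is the first isomorphism. For the second, let $F_S$ be the Frobenius of
  $S$. The Frobenius of $A$ is $\sigma\circ G(F_S)=G(F_S)\circ\sigma$. The
  powers of $\sigma$ thus identify $A_\perf$ with the colimit of the iterates
  of $G(F_S)$, which is $G(S_\perf)$.
\end{proof}

\section{Differentiating}\label{S:differentiating}
Let $S$ be a cube of $k$-algebras and set $A=G(S)$. Since $P$ is perfect,
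$L_P\simeq0$, and so $L_A\simeq L_{A/P}$ and $\Omega_A=\Omega_{A/P}$. The
$P$-linear derivation $x^as\mapsto x^a\,ds$ induces an $A$-linear map
\[
  \theta_S\colon\Omega_A\to G(\Omega_S),
\]
which is natural in $S$.
\begin{theorem}\label{thm:cotangent}
  The map $\theta_S$ is an isomorphism. Moreover, for every $j$ the group
  $\HH_j(L_A)$ is the gluing of the cube $T\mapsto\HH_j(L_{S_T})$. In
  particular, if every $S_T$ is smooth over $k$, then
  $L_A\simeq\Omega_A\simeq G(\Omega_S)$.
\end{theorem}
\begin{proof}
  First assume that $S=\Sym_kE$ is free. By Example \ref{ex:polynomial},
  $A=\Sym_PG(E)$ is a filtered colimit of polynomial $P$-algebras, so
  $L_A\simeq\Omega_A=A\otimes_PG(E)$. Also, $\Omega_S=S\otimes_kE$. Under
  these identifications $\theta_S$ is the isomorphism $\mu$ of Proposition
  \ref{prop:base-change}\ref{prop:base-change:tensor}, for the constant cube
  $k$.

  In general, consider the forgetful functor $S\mapsto(S_T)_T$ from cubes of
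  $k$-algebras to families of sets. Its left adjoint sends $(X_T)_T$ to the
  free cube $\Sym_k(\bigoplus_Tk\langle T\rangle^{\oplus X_T})$. The
  adjunction gives an augmented simplicial object $S_\bullet\to S$ with free
  terms, which becomes a homotopy equivalence after applying the forgetful
  functor. Thus, at each vertex $T$ it is a simplicial resolution of $S_T$ by
  polynomial rings, and the vertex of $\Omega_{S_\bullet}$ at $T$ computes
  $L_{S_T}$.

  Since $G$ is exact, $G(S_\bullet)\to A$ is a weak equivalence. That is, $A$
  is the geometric realization of $G(S_\bullet)$. The cotangent complex, as a
  functor to complexes of $k$-vector spaces, preserves geometric
  realizations. By the free case, $L_A$ is therefore computed by
  \[
    \Omega_{G(S_\bullet)}\simeq G(\Omega_{S_\bullet}).
  \]
  Taking homology and using the exactness of $G$ once more gives the formula
  for $\HH_j(L_A)$. By naturality, the resulting isomorphism for $j=0$ is
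  $\theta_S$.
\end{proof}
Recall that the inverse Cartier operator of a $k$-algebra $R$ is the map of
graded rings $C_R^{-1}\colon\Omega_R^*\to\HH^*(\Omega_R^\bullet)$ with
$f\mapsto f^p$ and $df\mapsto f^{p-1}df$. It is bijective if $R$ is smooth
\cite[Theorem 7.2]{Katz}.
\begin{corollary}\label{cor:cartier}
  If every $S_T$ is smooth over $k$, then $C_A^{-1}$ is bijective.
\end{corollary}
\begin{proof}
  By Theorem \ref{thm:cotangent} and Corollary \ref{cor:sym}, there is an
  isomorphism of graded rings $\Omega_A^*\simeq G(\Omega_S^*)$. It identifies
  the de Rham differential with $G(d)$, since both are derivations of square
  zero that agree on $A$. Hence,
  $\HH^*(\Omega_A^\bullet)\simeq G(\HH^*(\Omega_S^\bullet))$. The formula
  \[
    x^a\omega\mapsto x^{pa}C^{-1}_{S_{|a|}}(\omega)
  \]
  now defines a ring isomorphism
  $\Omega_A^*\to\HH^*(\Omega_A^\bullet)$. It agrees with $C_A^{-1}$ on the
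  elements $x^as$ and $d(x^as)=x^a\,ds$, which generate $\Omega_A^*$ as a
  ring.
\end{proof}

\section{Counterexamples}\label{S:proofs}
It remains to choose the cubes. For Theorem \ref{thm:main} we use a family of
normal crossing degenerations.
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $N=\{1,\dots,n\}$, or the set of positive integers if $n=\infty$. We
  work inside the ring $k[w,u_i^{\pm1}:i\in N]$. For a finite subset
  $T\subseteq N$, set
  \[
    w_T=w\prod_{i\in T}u_i^{-1}\qquad\text{and}\qquad
    S_T=k[w_T,u_i:i\in T].
  \]
  Then $S_T$ is a polynomial ring in the displayed variables. It has a basis
  consisting of the monomials $w^cu^b$, where $c\geq0$ and $b\colon N\to\Z$
  satisfies $|b|\subseteq T$ and $b_i\geq-c$ for all $i$. In particular,
  $S_T\subseteq S_{T'}$ whenever $T\subseteq T'$, so $S$ is a cube of smooth
  $k$-algebras. Let $A=G(S)$. Then $A=k[M]$, where $M$ is the monoid
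  \begin{equation}\label{eq:monoid}
    M=\bigl\{(a,b,c)\in\Lambda\times\Z^{\oplus N}\times\Z_{\geq0}:
    |b|\subseteq|a|\text{ and }b_i\geq-c\text{ for all }i\bigr\}.
  \end{equation}
  This monoid is saturated in the torsion-free group
  $\Z[1/p]^{\oplus N}\times\Z^{\oplus N}\times\Z$. Thus, it is a filtered
  union of normal affine monoids, and $A$ is a normal domain by
  \cite[Proposition 1]{Hochster}. Its fraction field is
  $k(w,u_i,x_i^{1/p^\infty}:i\in N)$, which has transcendence degree $2n+1$.

  For \ref{thm:main:frob}: let $\Sigma$ be the set of pairs
  $(b,c)\in\Z^{\oplus N}\times\Z$ such that $0\leq c<p$ and $0\leq b_i+c<p$
  for all $i$. If $|b|\subseteq T$, then
  \[
    w^cu^b=w_T^c\prod_{i\in T}u_i^{b_i+c}.
  \]
  So the $w^cu^b$ with $(b,c)\in\Sigma$ and $|b|\subseteq T$ are precisely the
  monomials in the variables of $S_T$ with all exponents less than $p$. These
  form a basis of the $S_T$-module $F_*S_T$. It follows that the elements
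  $w^cu^b\in S_{|b|}$ define an isomorphism of $S$-modules
  \[
    \bigoplus_{(b,c)\in\Sigma}S\langle|b|\rangle\simeq F_*S.
  \]
  By Lemma \ref{lem:frobenius} and Proposition
  \ref{prop:base-change}\ref{prop:base-change:flat}, $F_*A$ is flat. The
  summand indexed by $(0,0)$ is a copy of $A$ generated by $1\in F_*A$. Hence,
  Frobenius is split and faithfully flat.

  Claim \ref{thm:main:cartier} is Theorem \ref{thm:cotangent} and Corollary
  \ref{cor:cartier}.

  For \ref{thm:main:dim}: we have $\Omega_A\simeq G(\Omega_S)$, and the
  vertices of $\Omega_S$ are free. If $n$ is finite, then Proposition
  \ref{prop:base-change}\ref{prop:base-change:bound} shows that the flat
  dimension of $\Omega_A$ is at most $n$. For the lower bound, let $S\to k$ be
  the map of cubes that kills all non-constant monomials. It induces a ring
  map $A\to P$. Set $E=\Omega_S\otimes_Sk$. By Proposition
  \ref{prop:base-change}\ref{prop:base-change:derived},
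  \[
    \Omega_A\ltensor_AP\simeq G(E).
  \]
  The vertex $E_T$ is the cotangent space of $S_T$ at the origin, and
  $E_\emptyset=k\,dw$. If $T\neq\emptyset$, then $w=w_T\prod_{i\in T}u_i$
  vanishes to order at least $2$ at the origin, so the map
  $E_\emptyset\to E_T$ is zero. Consequently, the cube with value $k$ at
  $\emptyset$ and $0$ elsewhere is a direct summand of $E$. Its gluing is the
  $P$-module $k=P/(x_i^{1/p^\infty}:i\in N)$.

  Let $m\leq n$ be finite and set $Q=P/(x_1,\dots,x_m)$. The sequence
  $x_1,\dots,x_m$ is regular in $P$ and acts by zero on $k$, so its Koszul
  complex gives $\Tor_m^P(k,Q)\simeq k$. This is a direct summand of
  \[
    \Tor_m^P(G(E),Q)\simeq\Tor_m^A(\Omega_A,Q).
  \]
  The flat dimension of $\Omega_A$ is thus at least $m$ for every finite
  $m\leq n$, as required.
\end{proof}
\begin{remark}\label{rem:fibres}
  Let $A$ be the ring just constructed, with $n$ finite. Then
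  $\Tor_j^A(\Omega_A,\kappa)=0$ for every $j>0$ and every map $A\to\kappa$ to
  a field. Indeed, the monomial basis shows that $S$ is a free module over the
  constant cube $k$, so $A$ is flat over $P$. Let $T$ be the set of those $i$
  for which $x_i$ is non-zero in $\kappa$. Then $P\to\kappa$ factors through
  $P'=P[x_T^{-1}]/(x_i^{1/p^\infty}:i\notin T)$, and
  $A\otimes_PP'\simeq S_T\otimes_kP'$ is smooth over $P'$. The claim follows
  from base change for $L_{A/P}\simeq\Omega_A$.
\end{remark}
\begin{proof}[Proof of Corollary \ref{cor:descent}]
  Let $A=k[M]$, with $M$ as in \eqref{eq:monoid} and $n\geq2$. Let
  $B=A_\perf$. The Frobenius of $A$ is faithfully flat, and hence so is
  $A\to B$. The ring $A$ is not Cartier smooth because $\Omega_A$ is not
  flat. Since $A\simeq\Z_p[M]\ltensor_{\Z_p}k$, we have
  $L_{A/\Z_p}\simeq L_A\oplus A[1]$. This has flat dimension $n\geq2$, so $A$
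  is not quasisyntomic.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:mixed}]
  Let $M$ be as in \eqref{eq:monoid}, let $M'=\bigcup_ep^{-e}M$, and let
  $A=k[M]$. Then $A_\perf=k[M']$. Let $B\to B'$ be the $p$-adic completion of
  \[
    \Z_p[M]\to\Z_p[p^{1/p^\infty}][M'].
  \]
  Both $B$ and $B'$ are $p$-torsion-free. Modulo $p$, the map becomes
  \[
    A\to A_\perf\otimes_kk[t^{1/p^\infty}]/(t),
  \]
  which is faithfully flat by Theorem
  \ref{thm:main}\ref{thm:main:frob}. Hence, $B\to B'$ is $p$-completely
  faithfully flat. The same description shows that Frobenius induces an
  isomorphism $B'/p^{1/p}\to B'/p$, so $B'$ is perfectoid
  \cite[Lemma 3.10]{BMS1}. Finally, $B$ is flat over $\Z_p$, and so
  $L_{B/\Z_p}\ltensor_BB/p\simeq L_A$. By Theorem \ref{thm:main}, this is a
  module of flat dimension $n$.
\end{proof}
For the remaining two theorems, $N$ has a single element and we use the
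notation of Example \ref{ex:edge}.
\begin{lemma}\label{lem:edge}
  Let $S=(S_0\to S_1)$ be a cube of $k$-algebras and set $A=G(S)$. Let
  $D=(D_0\to D_1)$ be an $S$-module whose vertices are finitely generated and
  projective. Then $G(D)$ is a flat $A$-module if and only if the induced map
  $\lambda\colon S_1\otimes_{S_0}D_0\to D_1$ is a split injection.
\end{lemma}
\begin{proof}
  If $\lambda$ is a split injection, then
  \[
    D\simeq(S\otimes_{S_0}D_0)\oplus
    (S\langle N\rangle\otimes_{S_1}\coker\lambda)
  \]
  is a projective $S$-module. So $G(D)$ is flat by Proposition
  \ref{prop:base-change}\ref{prop:base-change:flat}.

  Conversely, suppose that $G(D)$ is flat. Let $\kappa$ be a residue field of
  $S_1$. The constant cube $\kappa$ is an $S$-algebra, with gluing
  $\kappa[x^{1/p^\infty}]$. By Proposition
  \ref{prop:base-change}\ref{prop:base-change:tensor}, $G(D\otimes_S\kappa)$
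  is flat over this domain, so multiplication by $x$ on it is injective. From
  degree $0$ to degree $1$, multiplication by $x$ is the map
  $\lambda\otimes_{S_1}\kappa$. Thus, $\lambda$ is a map of finitely generated
  projective modules that is injective on every fibre, and such a map is a
  split injection.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:edge}]
  The vertices of $\Omega_S$ and $F_*S$ are finitely generated and projective,
  because $S_0$ and $S_1$ are smooth over $k$. For \ref{thm:edge:omega}: by
  Theorem \ref{thm:cotangent} and Lemma \ref{lem:edge}, $\Omega_A$ is flat if
  and only if $S_1\otimes_{S_0}\Omega_{S_0}\to\Omega_{S_1}$ is a split
  injection. This is equivalent to the smoothness of $S_0\to S_1$
  \cite[Th\'eor\`eme 17.11.1]{EGA}. For \ref{thm:edge:frob}: use Lemma
  \ref{lem:frobenius} and apply Lemma \ref{lem:edge} to $D=F_*S$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:ind-smooth}]
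  Let $S_1=k[u,v,z]$, let $w=uv+z^p$, and let $S_0=k[w]\subseteq S_1$. Set
  $A=G(S)$. It is a subring of $P[u,v,z]$, so is a domain. The form
  $dw=u\,dv+v\,du$ vanishes along $u=v=0$. Hence, $S_0\to S_1$ is not smooth
  and $\Omega_A$ is not flat (Theorem \ref{thm:edge}\ref{thm:edge:omega}).

  The $S_0$-module $F_*S_0$ has basis $1,w,\dots,w^{p-1}$. The elements
  $1,uv,\dots,(uv)^{p-1}$ belong to the monomial basis of the $S_1$-module
  $F_*S_1$. The identities
  \[
    w^i=\sum_{j=0}^i\binom{i}{j}(z^{i-j})^p(uv)^j\qquad(0\leq i<p)
  \]
  show that these two families differ in $F_*S_1$ by a unitriangular matrix
  over $S_1$. Therefore the relative Frobenius is a split injection of
  $S_1$-modules, and $F_*A$ is flat (Theorem
  \ref{thm:edge}\ref{thm:edge:frob}). Frobenius is bijective on spectra, so it
  is faithfully flat, and hence so is $A\to A_\perf$.

  Next let $S'\subseteq S$ be the subcube $k[w]\subseteq k[w,u,v]$. Since
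  $z^p=w-uv$, we have $S'_\perf=S_\perf$. Lemma \ref{lem:frobenius} then gives
  $A_\perf\simeq G(S')_\perf$. The elements $w$, $u$, $v$ are algebraically
  independent, so
  \[
    S'\simeq\Sym_k\bigl(k\langle\emptyset\rangle\oplus
    k\langle N\rangle^{\oplus2}\bigr)
  \]
  is a free cube of algebras. By Example \ref{ex:polynomial}, $G(S')$ is
  ind-smooth. Its perfection $A_\perf$ is a filtered colimit of copies of it,
  and so is ind-smooth as well. In particular, $A_\perf$ is normal, and $A$ is
  normal by faithfully flat descent.

  Finally, suppose that $A$ is a filtered colimit of regular noetherian rings
  $A_\lambda$. Passing to a cofinal system, we may assume that $p=0$ in every
  $A_\lambda$. By Andr\'e's theorem, each $\Omega_{A_\lambda}$ is flat. Then
  $\Omega_A=\varinjlim_\lambda A\otimes_{A_\lambda}\Omega_{A_\lambda}$ is
  flat, which is a contradiction.
\end{proof}

\end{document}
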